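\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}

\title[Power weights for multilinear fractional integrals]{Power weighted estimates for multilinear fractional integral forms: a complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a form $\int W(x)\prod_j f_j(L_jx)\,dx$ is bounded on a product of Lebesgue spaces, where the $L_j$ are arbitrary linear surjections and $W$ is an arbitrary finite product of real powers of norms of affine maps. All exponents $1\leqslant p_j\leqslant\infty$ and all borderline cases are included. The result is a common extension of the Stein--Weiss theorem and the finiteness theorem for Brascamp--Lieb inequalities. As applications we obtain the sharp bilinear Stein--Weiss inequality, and we characterize the finite products of power weights for which the bilinear Hilbert transform and the bilinear maximal function are bounded in the open Banach range. It follows that no Muckenhoupt or Orlicz bump condition characterizes the weights for these two operators.
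\end{abstract}

\maketitle

\section{Introduction}

The motivating example for this paper is the bilinear fractional integral
$$
\mathsf{BI}_\alpha(f,g)(x)=\int_{\R^n}\frac{f(x-y)g(x+y)}{|y|^{n-\alpha}}\,dy,\qquad 0<\alpha<n,
$$
of Grafakos \cite{G} and Kenig and Stein \cite{KS}. It is the fractional counterpart of the bilinear Hilbert transform and the bilinear maximal function,
\begin{align*}
\mathsf{BH}(f,g)(x)&=p.v.\int_{\R}f(x-y)g(x+y)\,\frac{dy}{y},\\
\mathsf{BM}(f,g)(x)&=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-y)g(x+y)|\,dy.
\end{align*}
Hoang and Moen \cite{HM} found sufficient conditions for weighted estimates for $\mathsf{BI}_\alpha$ and $\mathsf{BM}$. From these they deduced a bilinear version of the Stein--Weiss inequality \cite{SW},
$$
\int_{\R^n}\int_{\R^n}\frac{f(x)g(y)}{|x|^{\gamma_1}|x-y|^{\lambda}|y|^{\gamma_2}}\,dx\,dy\lesssim\|f\|_{p_1}\|g\|_{p_2}.
$$

After dualizing, every power weighted estimate of this kind with target exponent $q\geqslant1$ is a case of
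\begin{equation}\label{main}
\int_HW(x)\prod_{j=1}^mf_j(L_jx)\,dx\leqslant C\prod_{j=1}^m\|f_j\|_{L^{p_j}(H_j)},\qquad f_j\geqslant0,
\end{equation}
with
\begin{equation}\label{weight}
W(x)=\prod_{k=1}^N|M_kx+b_k|^{-\lambda_k}.
\end{equation}
Here $H\neq\{0\}$ and the $H_j$ are Euclidean spaces, the $L_j:H\to H_j$ are linear surjections, and $1\leqslant p_j\leqslant\infty$. The $M_k:H\to\R^{d_k}$ are nonzero linear maps, $b_k\in\R^{d_k}$, and the $\lambda_k$ are real numbers of either sign. Since $b_k$ need not lie in the range of $M_k$, factors such as $(1+|M_kx|^2)^{-\lambda_k/2}$ are allowed. We solve the problem of deciding when \eqref{main} holds.

Two extreme cases are well understood. If there are no functions $f_j$, the question is the convergence of $\int W$, the subject of Weinberg's power counting theorem \cite{W}. If $W=1$, then \eqref{main} is the Brascamp--Lieb inequality, whose validity was characterized by Bennett, Carbery, Christ and Tao \cite{BCCT1,BCCT2}.

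Between these cases, sharp results have been obtained one family at a time. Komori-Furuya \cite{KF} treated $\mathsf{BI}_\alpha$ with power weights in the one weight setting; see Ghosh and Singh \cite{GS} for the Heisenberg group. Chen and Sun \cite{CS} treated bilinear fractional integrals with matrix coefficients, and Sawyer and Wang \cite{SaW} treated product fractional integrals. The kernels $\prod|x_i-x_j|^{-\lambda_{ij}}$ were studied by Christ \cite{C1}, Beckner \cite{B}, and Shi, Wu and Yan \cite{SWY}. The recent preprint \cite{kSW} characterizes $k$-linear Stein--Weiss inequalities, endpoint exponents included. Closest to the general problem is the work of Brown, Lee and Ott \cite{BLO}. For a large class of maps $L_j$, with a power weight on each input, they gave necessary conditions and sufficient conditions that are close but do not coincide. To our knowledge, no criterion for \eqref{main} in general was known.

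There are two difficulties. The usual method regards $|x|^{-\lambda}$ as a function in a weak Lebesgue space and interpolates Brascamp--Lieb inequalities. This requires $\lambda>0$, so it cannot exploit the vanishing of the kernel. It also requires room to move the exponents, so it does not reach the boundary of the admissible region, where \eqref{main} holds on some faces and fails on others. Our criterion accounts for vanishing by using affine subspaces in place of linear ones, and it decides the boundary cases by a condition on nested pairs of them.

\section{Main Results}

For comparison we first recall the bilinear Stein--Weiss inequality of Hoang and Moen. In bilinear statements we write $\frac1p=\frac1{p_1}+\frac1{p_2}$.

\begin{theorem}[\cite{HM}]\label{thmHM}
Let $1<p_1,p_2<\infty$, $1<p\leqslant q<\infty$ and $0<\lambda<n$. Assume that $\lambda+\beta+\gamma_1+\gamma_2=n+\frac nq-\frac np$, $\beta+\gamma_1+\gamma_2\geqslant0$, $\beta<\frac nq$, and $\gamma_i<(p-1)\frac n{p_i}$ for $i=1,2$. Then for non-negative $f,g,h$,
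\begin{equation}\label{bsw}
\int_{\R^n}\int_{\R^n}\frac{f(x-y)g(x+y)h(x)}{|y|^\lambda|x-y|^{\gamma_1}|x+y|^{\gamma_2}|x|^\beta}\,dx\,dy\lesssim\|f\|_{p_1}\|g\|_{p_2}\|h\|_{q'}.
\end{equation}
\end{theorem}

We return to \eqref{main} and put $\theta_j=1/p_j$. For a nonempty affine subspace $A\subseteq H$, possibly a point, define
\begin{align*}
D_0(A)&=\codim A-\sum_j\theta_j\codim L_jA-\sum_{k:\ M_kx+b_k\equiv0\text{ on }A}\lambda_k,\\
D_\infty(A)&=\sum_j\theta_j\dim L_jA-\dim A+\sum_{k:\ M_kx\not\equiv0\text{ on }A}\lambda_k.
\end{align*}
The codimension of $L_jA$ is taken in $H_j$. We call a function $D$ on affine subspaces \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(a)] $D(A)\geqslant0$ for every $A$.
\item[(b)] Whenever $A\subsetneq B$ and $D(A)=D(B)=0$,
$$
\sum_{j:\ L_jA\neq L_jB}\frac1{p_j}\geqslant1.
$$
\end{enumerate}

Our main theorem is the following.

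\begin{theorem}\label{thmA}
Inequality \eqref{main}, with the weight \eqref{weight}, holds for some finite $C$ if and only if $D_0$ and $D_\infty$ are both admissible.
\end{theorem}

Only finitely many patterns of dimensions and of vanishing factors can occur. So for given maps and vectors $b_k$, the criterion involves finitely many linear relations among the $\theta_j$ and $\lambda_k$. For homogeneous weights it takes a simpler form.

\begin{theorem}\label{thmB}
Suppose that every $b_k$ is zero. Put $K_k=\ker M_k$ and
$$
D(A)=\codim A-\sum_j\theta_j\codim L_jA-\sum_{k:\ A\subseteq K_k}\lambda_k.
$$
Then \eqref{main} holds for some finite $C$ if and only if $D(\{0\})=0$ and $D$ is admissible.
\end{theorem}

In the classical Stein--Weiss theorem, (b) is responsible both for the restriction $p\leqslant q$ and for the strictness of certain inequalities. Its closest precedent known to us is a condition on nested sets of indices in \cite{kSW}.

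For the multilinear fractional integrals of \cite{G} the criterion gives the following.

\begin{theorem}\label{thmC}
Let $m\geqslant2$, let $t_1,\dots,t_m$ be distinct real numbers, and let $1<p_j<\infty$. Put $\sigma=\sum_j1/p_j$ and $\kappa=n(2-\sigma)$. The inequality
$$
\int_{\R^n}\int_{\R^n}\prod_{j=1}^m\frac{f_j(x-t_jy)}{|x-t_jy|^{\gamma_j}}\,\frac{dx\,dy}{|y|^\lambda}\lesssim\prod_{j=1}^m\|f_j\|_{p_j},\qquad f_j\geqslant0,
$$
holds if and only if $\lambda+\sum_j\gamma_j=\kappa$, $\sigma\geqslant1$, and
$$
\lambda<n,\qquad\lambda\leqslant\kappa,\qquad\gamma_j<\frac n{p_j'},\qquad\gamma_j\leqslant\kappa\qquad(1\leqslant j\leqslant m).
$$
\end{theorem}

In particular, for $1<p_1,p_2,q<\infty$, inequality \eqref{bsw} holds exactly when $p\leqslant q$, $\lambda<n$, $\beta<n/q$, $\gamma_i<n/p_i'$ for $i=1,2$, and
$$
\max(\lambda,\beta,\gamma_1,\gamma_2)\leqslant\lambda+\beta+\gamma_1+\gamma_2=n+\frac nq-\frac np.
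$$
This includes the range $p\leqslant1<q$, which was left open in \cite{HM}.

Theorem \ref{thmA} also applies to $\mathsf{BH}$ and $\mathsf{BM}$. Sufficient conditions of Muckenhoupt type for $\mathsf{BH}$ were given in \cite{CM,CDO,LMO}. For finite products of powers we obtain a necessary and sufficient condition.

\begin{theorem}\label{thmD}
Let $1<p_1,p_2,p<\infty$ and $p_0=p'$. Let $\gamma_1,\gamma_2:\R\to\R$ vanish off a nonempty finite set $Z$, and put
$$
\gamma_0=-\gamma_1-\gamma_2,\qquad w_j(x)=\prod_{a\in Z}|x-a|^{\gamma_j(a)},\qquad\Gamma_j=\sum_{a\in Z}\gamma_j(a).
$$
Let $T$ be $\mathsf{BH}$ or $\mathsf{BM}$. The inequality
\begin{equation}\label{wbh}
\|T(f,g)\,w_1w_2\|_p\lesssim\|fw_1\|_{p_1}\|gw_2\|_{p_2},\qquad f,g\in C_c^\infty(\R\setminus Z),
\end{equation}
holds if and only if
\begin{gather}
\gamma_j(a)<\frac1{p_j'}\quad\text{and}\quad\Gamma_j<\frac1{p_j'}\qquad(a\in Z,\ j=0,1,2),\label{cond1}\\
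\gamma_1(a-h)+\gamma_0(a)+\gamma_2(a+h)\leqslant1\qquad(a,h\in\R).\label{cond2}
\end{gather}
\end{theorem}

Condition \eqref{cond2} is closed, and it depends on the arithmetic progressions among the singular points. Neither feature occurs for $A_p$ weights.

\begin{cor}\label{corE}
Let $p_1=p_2=3$ and let $T$ be $\mathsf{BH}$ or $\mathsf{BM}$. The class of pairs of weights satisfying \eqref{wbh} is not preserved by bi-Lipschitz changes of variable. Hence it cannot be described by conditions of the form
$$
\sup_I\|w_1w_2\|_{\Phi_0,I}\,\|w_1^{-1}\|_{\Phi_1,I}\,\|w_2^{-1}\|_{\Phi_2,I}<\infty,
$$
where $\|\cdot\|_{\Phi,I}$ is the Orlicz average over an interval $I$. Moreover, the class contains a pair $(w_1,w_2)$ such that $(w_1^s,w_2^s)$ lies outside it for every $s>1$.
\end{cor}

We do not characterize general weights, and we do not treat target exponents $q<1$. In that range a criterion based only on dimensions should not be expected: Christ \cite{C2} showed that the bounds for trilinear averages depend on whether the slopes are rational.

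Section 3 contains the tools. We prove Theorem \ref{thmB} in Section 4 and deduce Theorem \ref{thmA} from it in Section 5. The applications are in Section 6.

\section{Preliminaries}

An input with $p_j=\infty$ may be replaced by the constant $1$, and it contributes nothing to our conditions. We therefore assume that $0<\theta_j\leqslant1$. In Sections 3--5 the inputs and weights are non-negative Borel functions. Subspaces are linear unless they are called affine. Subspaces and quotients carry the induced Euclidean structure, and the zero space has measure one.

A \emph{datum} is a Euclidean space $U$ together with linear maps $L_j:U\to L_jU$ and exponents $\theta_j=1/p_j$. For subspaces $V,F\subseteq U$ put
$$
\delta(V)=\dim V-\sum_j\theta_j\dim L_jV,\qquad\rho(F)=\max_{V\subseteq F}\delta(V).
$$
The function $\delta$ takes finitely many values. For a weight $w$ on $U$, let $\|w\|_U$ be the best constant in
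$$
\int_Uw(u)\prod_jf_j(L_ju)\,du\leqslant\|w\|_U\prod_j\|f_j\|_{L^{p_j}(L_jU)}.
$$
This quantity is monotone and countably subadditive in $w$, and it is unchanged when $w$ is translated.

The only substantial outside result used for Theorems \ref{thmA} and \ref{thmB} is the finiteness theorem of Bennett, Carbery, Christ and Tao.

\begin{theorem}[\cite{BCCT1,BCCT2}]\label{BL}
We have $\|1\|_U<\infty$ if and only if $\delta(U)=0$ and $\delta(V)\leqslant0$ for every subspace $V\subseteq U$.
\end{theorem}

The next two lemmas are forms of the factorization method of \cite{BCCT1,BCCT2}. Call a subspace $V\subseteq F$ \emph{extremal in $F$} if $\delta(V)=\rho(F)$.

\begin{lemma}\label{nest}
Every subspace $F$ has an extremal subspace $V_F$ that contains all its other extremal subspaces. If $F\subseteq F'$, then $V_F\subseteq V_{F'}$.
\end{lemma}

\begin{proof}
Since $L_j(V\cap V')\subseteq L_jV\cap L_jV'$, we have
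$$
\delta(V+V')+\delta(V\cap V')\geqslant\delta(V)+\delta(V').
$$
Let $F\subseteq F'$, and let $V$ and $V'$ be extremal in $F$ and $F'$ respectively. Then $\delta(V\cap V')\leqslant\delta(V)$, so $V+V'$ is extremal in $F'$. The case $F=F'$ gives the first claim, and the general case gives the second.
\end{proof}

For $V\subseteq V'$, the quotient $V'/V$ is a datum with the induced maps onto $L_jV'/L_jV$. Its function $\delta$ takes the value $\delta(V'')-\delta(V)$ on the subspace $V''/V$. If a weight $w$ on $U$ is invariant under translations by $V$, we set
$$
[w]_{V'/V}=\sup_{x\in U}\|w(x+\cdot)\|_{V'/V}.
$$

\begin{lemma}\label{fubini}
Let $V\subseteq V'\subseteq V''$. If $w$ is $V$-invariant and $w'$ is $V'$-invariant, then
$$
[ww']_{V''/V}\leqslant[w]_{V'/V}\,[w']_{V''/V'}.
$$
\end{lemma}

\begin{proof}
After translating and passing to $V''/V$, we may assume that $V=\{0\}$ and $V''=U$. Define $g_j$ on $L_jU/L_jV'$ by $g_j(z)=\|f_j(z+\cdot)\|_{L^{p_j}(L_jV')}$, so that $\|g_j\|_{p_j}=\|f_j\|_{p_j}$. Integrating first over the cosets of $V'$ gives
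$$
\int_Uww'\prod_jf_j\circ L_j\leqslant[w]_{V'/\{0\}}\int_{U/V'}w'\prod_jg_j\circ L_j,
$$
and the last integral is at most $[w']_{U/V'}\prod_j\|f_j\|_{p_j}$.
\end{proof}

We will restrict neighborhoods of subspaces to cosets by means of the following observation. Let $V\subseteq V'$ and $V\subseteq G$. If $u,u_0\in V'/V$, and both $x+u$ and $x+u_0$ are within distance $r$ of $G$, then
\begin{equation}\label{slice}
\dist\bigl(u-u_0,(G\cap V')/V\bigr)\leqslant Cr,
\end{equation}
where $C$ depends only on the subspaces. Indeed, the seminorms $\dist(\cdot,G)$ and $\dist(\cdot,G\cap V')$ have the same kernel in $V'$, so they are equivalent there.

\begin{lemma}\label{box}
Let $G_0\subseteq G_1\subseteq\dots\subseteq G_s=U$, and assume that $\rho(G_0)=0$ and $\rho(U)=\delta(U)$. For $r_1,\dots,r_s>0$ let
$$
Q=\{u\in U:\dist(u,G_{i-1})\leqslant r_i\text{ for }1\leqslant i\leqslant s\}.
$$
Then, with a constant independent of the $r_i$,
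$$
\|\chi_Q\|_U\lesssim\prod_{i=1}^sr_i^{\rho(G_i)-\rho(G_{i-1})}=r_s^{\delta(U)}\prod_{i=1}^{s-1}\Bigl(\frac{r_i}{r_{i+1}}\Bigr)^{\rho(G_i)}.
$$
\end{lemma}

\begin{proof}
The case $s=1$ is contained in \cite{BCCT2}, but we include a proof. Put $\mu=\delta(U)$, and let $V'$ have least dimension among the subspaces with $\delta(V')=\mu$. Theorem \ref{BL} applies to $U/V'$. By Lemma \ref{fubini} and \eqref{slice} we may replace $U$ and $G_0$ by $V'$ and $G_0\cap V'$. Thus we may assume that $\delta(V)<\mu$ for every proper subspace $V$.

The case $U=\{0\}$ is trivial. Otherwise $\mu>0$, and so $d=\codim G_0\geqslant1$. Choose $\nu$ linear functionals of norm one that vanish on $G_0$, any $d$ of which are independent. Adjoin them to the datum, each with $\theta=\mu/\nu$. The new function $\delta$ vanishes at $U$ and is non-positive on subspaces of $G_0$. On any other proper subspace $V$ it is at most $\delta(V)-\mu(1-d/\nu)$, which is negative if $\nu$ is large. Theorem \ref{BL}, with $\chi_{[-r_1,r_1]}$ in each new slot, gives $\|\chi_Q\|_U\lesssim r_1^\mu$.

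For general $s$ put $V_i=V_{G_i}$, so that $V_0\subseteq\dots\subseteq V_s=U$. Theorem \ref{BL} applies to $V_0$. The indicator $\chi_i$ of $\{\dist(\cdot,G_{i-1})\leqslant r_i\}$ is $V_{i-1}$-invariant. The datum $V_i/V_{i-1}$ and its subspace $(G_{i-1}\cap V_i)/V_{i-1}$ satisfy the hypotheses of the case $s=1$. By \eqref{slice},
$$
[\chi_i]_{V_i/V_{i-1}}\lesssim r_i^{\rho(G_i)-\rho(G_{i-1})}.
$$
Repeated use of Lemma \ref{fubini} completes the proof.
\end{proof}

The last lemma is a version of multilinear real interpolation, as in Christ \cite{C1} and Janson \cite{J}. A tilde indicates that a quantity is computed with exponents $\tilde\theta_j$ in place of $\theta_j$.

\begin{lemma}\label{sum}
Put $n_j=\dim L_jU$ and $J=\{j:n_j>0\}$, and assume that $\sum_{j\in J}\theta_j\geqslant1$. Let $\varepsilon>0$ satisfy $\varepsilon<\theta_j<1-\varepsilon$ for $j\in J$. Suppose that the weights $w_l$, $l\in\mathbb Z$, satisfy
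$$
\|w_l\|^{\sim}_U\leqslant C_0\prod_{j\in J}2^{ln_j(\theta_j-\tilde\theta_j)}
$$
for every choice of signs in $\tilde\theta_j=\theta_j\pm\varepsilon$, $j\in J$. Then $\|\sum_lw_l\|_U\lesssim C_0$.
\end{lemma}

\begin{proof}
The inputs with $j\notin J$ are constants and may be ignored. For $j\in J$, let $f_j^*$ be the decreasing rearrangement of $f_j\in L^{p_j}$, and for $i\in\mathbb Z$ put
$$
E_{j,i}=\{f_j^*(2^{(i+1)n_j})<f_j\leqslant f_j^*(2^{in_j})\},\qquad a_j(i)=2^{in_j\theta_j}f_j^*(2^{in_j}).
$$
Then $|E_{j,i}|\lesssim2^{in_j}$ and $\|a_j\|_{\ell^{p_j}}\lesssim\|f_j\|_{p_j}$. Also $f_j\leqslant\sum_if_j^*(2^{in_j})\chi_{E_{j,i}}$ almost everywhere. Insert these sums into the form. For the term with indices $(i_j)$, use the hypothesis with $\tilde\theta_j=\theta_j+\varepsilon$ if $i_j<l$, and with $\tilde\theta_j=\theta_j-\varepsilon$ otherwise. This gives
$$
\int_Uw_l\prod_{j\in J}f_j\circ L_j\lesssim C_0\prod_{j\in J}\Bigl(\sum_i2^{-\varepsilon|i-l|}a_j(i)\Bigr).
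$$
As a sequence in $l$, the $j$-th factor has $\ell^{p_j}$ norm $\lesssim\|f_j\|_{p_j}$. Since $\sum_{j\in J}1/p_j\geqslant1$, H\"older's inequality for sequences allows us to sum in $l$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

For an affine subspace $A$ write $\Lambda(A)=\sum_{k:\,A\subseteq K_k}\lambda_k$. Each $K_k$ is a proper subspace of $H$, and $|M_kx|\approx\dist(x,K_k)$. Note that $D(H)=0$.

\medskip
\noindent[\textit{Inequality \eqref{main} $\Rightarrow$ the conditions on $D$}]

Dilating all the $f_j$ by the same factor shows that $D(\{0\})=0$.

Let $A=a+V\subsetneq B=a+V'$, and write $V'=V\oplus Y$ and $H=V'\oplus Z$ orthogonally. Finitely many proper affine subspaces cannot cover a real affine space. So we can choose closed balls $X_0\subseteq A$, $Y_0\subseteq Y\setminus\{0\}$ and $Z_0\subseteq Z$, each with nonempty relative interior, such that
\begin{itemize}
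\item $X_0$ misses every $K_k$ that does not contain $A$;
\item $Y_0$ misses every $K_k$ that contains $A$ but not $B$;
\item $Z_0$ misses every $K_k$ that contains $B$.
\end{itemize}
Let $c>0$ be small. For $0<s\leqslant c$ and $0<t\leqslant cs$, put $E(s,t)=X_0+sY_0+tZ_0$. On this set $|M_kx|$ is comparable to $1$, $s$ and $t$ in the three respective cases. Hence
$$
\int_{E(s,t)}W\approx s^{\dim Y-\Lambda(A)+\Lambda(B)}\,t^{\dim Z-\Lambda(B)}.
$$

Decompose $H_j$ orthogonally along $L_jV\subseteq L_jV'\subseteq H_j$. The set $L_jE(s,t)$ lies in a box $R_j(s,t)$ centered at $L_ja$, whose sides in the three summands have lengths $C$, $Cs$ and $Ct$. The function $f_j^{s,t}=|R_j(s,t)|^{-\theta_j}\chi_{R_j(s,t)}$ has norm one in $L^{p_j}$, and
\begin{equation}\label{test}
\int_{E(s,t)}W\prod_jf_j^{s,t}\circ L_j\approx s^{D(A)-D(B)}\,t^{D(B)}.
\end{equation}
Taking $B=H$ and letting $s\to0$ proves (a).

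Now suppose that $D(A)=D(B)=0$. Given $\nu\geqslant1$, let $t=c^{\nu+1}$ and $f_j=\max_{1\leqslant l\leqslant\nu}f_j^{c^l,t}$. For small $c$ the sets $E(c^l,t)$ are disjoint, so \eqref{test} shows that the left side of \eqref{main} is $\gtrsim\nu$. We always have $\|f_j\|_{p_j}\leqslant\nu^{\theta_j}$. If $L_jA=L_jB$, then $R_j(s,t)$ does not depend on $s$, so $\|f_j\|_{p_j}=1$. Letting $\nu\to\infty$ proves (b).

\medskip
\noindent[\textit{The conditions on $D$ $\Rightarrow$ inequality \eqref{main}}]

Adjoining the factor $|x|^0$ to $W$ changes nothing, so we assume that $\{0\}$ is one of the $K_k$. A \emph{flat} is an intersection of some of the $K_k$, the empty intersection being $H$. Every flat $F$ contains a \emph{generic} point $a$, that is, a point lying only in those $K_k$ that contain $F$. For such a point and any subspace $V$,
\begin{equation}\label{generic}
D(a+V)=\delta(H)-\delta(V)-\Lambda(F+V).
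\end{equation}
Taking $V=V_F$ and using (a), we find that
$$
e(F):=\delta(H)-\rho(F)-\Lambda(F)\geqslant0.
$$
We have $e(\{0\})=D(\{0\})=0$. Also, $e(H)\geqslant0$ forces $e(H)=0$ and $V_H=H$.

We first split $W$ according to the order of the distances to the $K_k$, as in Hepp's sector decomposition \cite{H}. By equivalence of seminorms, there is a constant $C_1$ such that for every nonempty set $S$ of indices,
$$
\dist\Bigl(x,\bigcap_{k\in S}K_k\Bigr)\leqslant C_1\max_{k\in S}\dist(x,K_k).
$$
Let $\F=(F_0\subsetneq\dots\subsetneq F_s)$ be a chain of flats. Put $r_i(x)=\dist(x,F_{i-1})$, so that $r_1\geqslant\dots\geqslant r_s$. Say that $k$ \emph{belongs to step $i$} if $K_k$ contains $F_{i-1}$ but not $F_i$. Since $F_{i-1}$ is a flat, some index belongs to each step. Let $\Omega_i$ be the set of $x$ such that
\begin{equation}\label{omega}
0<\dist(x,K_k)\leqslant r_i(x)\leqslant C_1\dist(x,K_k)\quad\text{for all $k$ belonging to step $i$},
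\end{equation}
and define the $F_0$-invariant weight
$$
w_\F=\prod_{i=1}^s\chi_{\Omega_i}\,r_i^{\Lambda(F_i)-\Lambda(F_{i-1})}.
$$

\begin{lemma}\label{sector}
Almost everywhere $W\lesssim\sum_\F w_\F$, where the sum is over the finitely many chains of flats from $\{0\}$ to $H$.
\end{lemma}

\begin{proof}
Fix $x\notin\bigcup_kK_k$, and relabel so that $\dist(x,K_k)$ is non-decreasing in $k$. Let $\F$ consist of $H$ and the distinct flats among the $K_1\cap\dots\cap K_k$. Each $k$ belongs to exactly one step $i$. Then $F_{i-1}$ is the largest member of $\F$ inside $K_k$, so
$$
K_1\cap\dots\cap K_k\subseteq F_{i-1}\subseteq K_k.
$$
This gives \eqref{omega}. The sum of the $\lambda_k$ over step $i$ is $\Lambda(F_{i-1})-\Lambda(F_i)$, and therefore $W(x)\approx w_\F(x)$.
\end{proof}

The main step of the proof is the next lemma.

\begin{lemma}\label{block}
Let $\F=(F_0\subsetneq\dots\subsetneq F_s)$ be a chain of flats with $s\geqslant1$. Suppose that $e(F_0)=e(F_s)=0$ and that $e(F_i)>0$ for $0<i<s$. Then $[w_\F]_{V_{F_s}/V_{F_0}}<\infty$.
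\end{lemma}

\begin{proof}
Put $V=V_{F_0}$. Among the extremal subspaces of $F_s$ that contain $V$, choose one of least dimension and call it $V'$. Such subspaces exist by Lemma \ref{nest}. Theorem \ref{BL} applies to $V_{F_s}/V'$. By Lemma \ref{fubini} it is therefore enough to bound $[w_\F]_U$, where $U=V'/V$.

Write $\delta_U$ and $\rho_U$ for the functions attached to this datum, and put
$$
G_i=(F_i\cap V')/V,\qquad n_j=\dim L_jV'-\dim L_jV,\qquad J=\{j:n_j>0\}.
$$
Let $\mu_i=\Lambda(F_0)-\Lambda(F_i)$. By the definition of $e$,
$$
\mu_i=\rho(F_i)-\rho(F_0)+e(F_i).
$$
In particular $\mu_s=\delta_U(U)$. We have three families of strict inequalities:
\begin{equation}\label{strict}
\begin{aligned}
\delta_U(Y)&<0&&\text{for }\{0\}\neq Y\subseteq G_0,\\
\delta_U(Y)&<\delta_U(U)&&\text{for }Y\subsetneq U,\\
\rho_U(G_i)&<\mu_i&&\text{for }0<i<s.
\end{aligned}
\end{equation}
The first holds because $V$ is the largest extremal subspace of $F_0$. The second follows from the minimality of $V'$. The third holds because $\rho_U(G_i)\leqslant\rho(F_i)-\rho(F_0)$ and $e(F_i)>0$.

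Moreover, $\theta_j<1$ for $j\in J$. Indeed, the kernel $Y$ of the $j$-th map on $U$ is a proper subspace, and so
$$
0<\delta_U(U)-\delta_U(Y)\leqslant(1-\theta_j)n_j.
$$

With the $\mu_i$ held fixed, \eqref{strict} is a finite system of strict linear inequalities in the $\theta_j$, $j\in J$. Hence there are $\varepsilon,\eta>0$ such that, whenever $|\tilde\theta_j-\theta_j|\leqslant\varepsilon$ for $j\in J$, these exponents lie in $(0,1)$ and
$$
\tilde\rho_U(G_0)=0,\qquad\tilde\rho_U(U)=\tilde\delta_U(U),\qquad\tilde\rho_U(G_i)\leqslant\mu_i-\eta\quad(0<i<s).
$$

Fix $x\in H$. For integers $\mathbf l=(l_1\geqslant\dots\geqslant l_s)$, let $w_{\mathbf l}$ be the restriction of $w_\F(x+\cdot)$ to the set of $u\in U$ with $2^{l_i-1}<r_i(x+u)\leqslant2^{l_i}$ for all $i$. These pieces add up to $w_\F(x+\cdot)$, and
$$
w_{\mathbf l}\lesssim2^{-l_s\mu_s}\prod_{i=1}^{s-1}2^{-(l_i-l_{i+1})\mu_i}.
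$$
By \eqref{slice}, $w_{\mathbf l}$ vanishes outside a translate of the set
$$
\{u\in U:\dist(u,G_{i-1})\leqslant C2^{l_i}\text{ for }1\leqslant i\leqslant s\}.
$$
Lemma \ref{box}, applied with the exponents $\tilde\theta_j$, now gives
\begin{equation}\label{piece}
\|w_{\mathbf l}\|^\sim_U\lesssim2^{-\eta(l_1-l_s)}\,2^{l_s(\tilde\delta_U(U)-\delta_U(U))}=2^{-\eta(l_1-l_s)}\prod_{j\in J}2^{l_sn_j(\theta_j-\tilde\theta_j)}.
\end{equation}
The constant is independent of $x$ and $\mathbf l$, and we will use only finitely many choices of $\tilde\theta$. The sum of $2^{-\eta(l_1-l_s)}$ over all $\mathbf l$ with one prescribed coordinate is a finite constant. It remains to sum over that one coordinate, and there are two cases.

\smallskip
\emph{Case 1: some $K_k$ contains $F_0+V'$ but not $F_s$.} This $k$ belongs to some step $i$, and $\dist(\cdot,K_k)$ is constant on $x+V'$. By \eqref{omega}, the coordinate $l_i$ takes boundedly many values among the nonzero pieces $w_{\mathbf l}$. Summing \eqref{piece} with $\tilde\theta=\theta$ gives $\|w_\F(x+\cdot)\|_U\lesssim1$.

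\smallskip
\emph{Case 2: every $K_k$ containing $F_0+V'$ contains $F_s$.} Then $\Lambda(F_0+V')=\Lambda(F_s)$. Also $V'\neq V$, because some $K_k$ contains $F_0$ but not $F_s$. Let $a$ be a generic point of $F_0$. By \eqref{generic},
$$
D(a+V)=e(F_0)=0,\qquad D(a+V')=e(F_s)=0.
$$
Condition (b) for this pair says that $\sum_{j\in J}\theta_j\geqslant1$. By \eqref{piece}, the weights $w_l=\sum_{\mathbf l:\,l_s=l}w_{\mathbf l}$ satisfy the hypothesis of Lemma \ref{sum}. Again $\|w_\F(x+\cdot)\|_U\lesssim1$, uniformly in $x$.
\end{proof}

To finish the proof, let $\F$ be a chain from $\{0\}$ to $H$, and cut it at every flat where $e$ vanishes. The weight $w_\F$ is the product of the weights of the resulting subchains, and Lemma \ref{block} applies to each subchain. The subspaces $V_F$ at the cutting points increase from $\{0\}$ to $H$. Lemma \ref{fubini} therefore gives $\|w_\F\|_H<\infty$, and \eqref{main} follows from Lemma \ref{sector}.\qed

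\section{Proof of Theorem \ref{thmA}}

We make the weight homogeneous by adding one variable and one input in $L^1$. Put $\lambda_*=\delta(H)-\sum_k\lambda_k$, and on $H\times\R$ define
$$
W_*(x,t)=|t|^{-\lambda_*}\prod_k|M_kx+tb_k|^{-\lambda_k}.
$$
The substitution $x=tz$ shows that $\|W_*(\cdot,t)\|_H=\|W\|_H$ for every $t\neq0$. Hence \eqref{main} implies
\begin{equation}\label{hom}
\int_{H\times\R}W_*(x,t)\,f_*(t)\prod_jf_j(L_jx)\,dx\,dt\leqslant C\|f_*\|_1\prod_j\|f_j\|_{p_j}.
\end{equation}
Conversely, for fixed $f_j$, \eqref{hom} implies \eqref{main} with the weight $W_*(\cdot,t)$ for almost every $t$. Letting $t\to1$ and using Fatou's lemma, we recover \eqref{main}.

Let $D$ be the function that Theorem \ref{thmB} associates with \eqref{hom}. The choice of $\lambda_*$ gives $D(\{0\})=0$. So it suffices to show that $D$ is admissible exactly when $D_0$ and $D_\infty$ are.

Call an affine subspace of $H\times\R$ \emph{horizontal} if $t$ is constant on it. For affine $A\subseteq H$ the definitions give
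$$
D(tA\times\{t\})=D_0(A)\quad(t\neq0),\qquad D(A\times\{0\})=D_\infty(A).
$$
Nested horizontal subspaces have the same value of $t$, so $f_*$ does not enter (b) for them. Thus admissibility of $D_0$ and $D_\infty$ is the same as (a) and (b) for horizontal subspaces. This proves necessity.

For sufficiency, let $A$ be non-horizontal, and let $A_t$ be its section at height $t$. An affine map that vanishes on two different sections vanishes on $A$. Hence for all but finitely many $t$,
\begin{equation}\label{section}
D(A)=D(A_t)+\sum_{j=1}^m\theta_j(\dim L_jA-\dim L_jA_t),
\end{equation}
where $L_j$ acts on the $x$ variable. This proves (a).

Now let $A\subsetneq B$ with $D(A)=D(B)=0$, and suppose that $B$ is not horizontal. If $A$ is horizontal, then $f_*$ alone contributes $1$ to the sum in (b). If not, \eqref{section} shows that for all but finitely many $t$,
$$
D(A_t)=D(B_t)=0,\qquad L_jA_t=L_jA,\qquad L_jB_t=L_jB\qquad(1\leqslant j\leqslant m).
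$$
Condition (b) for $A\subsetneq B$ then follows from (b) for $A_t\subsetneq B_t$.\qed

\section{Applications and examples}

\begin{proof}[Proof of Theorem \ref{thmC}]
We apply Theorem \ref{thmB} with $H=\R^n\times\R^n$, $L_j(x,y)=x-t_jy$, $K_j=\ker L_j$ and $K_0=\{y=0\}$. Any two of these $m+1$ subspaces are complementary. We have
$$
D(\{0\})=\kappa-\lambda-\sum_j\gamma_j.
$$
If $A\neq\{0\}$ has dimension $d$, then
\begin{equation}\label{list}
D(A)=\begin{cases}
(1-\frac dn)(\kappa-\lambda)+\frac dn(n-\lambda),&A\subseteq K_0,\\[1mm]
(1-\frac dn)(\kappa-\gamma_j)+\frac dn\bigl(\frac n{p_j'}-\gamma_j\bigr),&A\subseteq K_j,\ j\geqslant1.
\end{cases}
\end{equation}

Suppose that the inequality holds. Condition (a) for nonzero points gives $\lambda\leqslant\kappa$ and $\gamma_j\leqslant\kappa$. For the pairs $K_0\subsetneq H$ and $K_j\subsetneq H$, the sum in (b) equals $0$ and $1/p_j$ respectively. So $D(K_0)$ and $D(K_j)$ must be positive, which gives the two strict inequalities. The pair $\{0\}\subsetneq H$ gives $\sigma\geqslant1$.

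Conversely, assume the stated conditions. Then $\kappa=\lambda+\sum_j\gamma_j\leqslant(m+1)\kappa$, so $\kappa\geqslant0$. Given a subspace $V$, put $c_j=\codim L_jV$, labeled so that $c_1\geqslant c_2\geqslant\cdots$. Since $(L_1,L_2)$ is invertible, $\codim V\geqslant c_1+c_2$. Therefore
\begin{equation}\label{young}
\codim V-\sum_j\theta_jc_j\geqslant(1-\theta_1)(c_1-c_2)+(2-\sigma)c_2\geqslant0.
\end{equation}
If $\kappa=0$, then $\lambda$ and all the $\gamma_j$ vanish, and \eqref{young} shows that Theorem \ref{BL} applies. If $\kappa>0$, the left side of \eqref{young} vanishes only for $V=H$. Together with \eqref{list}, this shows that $D\geqslant0$ and that $D$ can vanish only at points and at $H$. So (b) reduces to $\sigma\geqslant1$.
\end{proof}

For the next proof we need the unweighted bounds $\mathsf{BH},\mathsf{BM}:L^{p_1}\times L^{p_2}\to L^p$ for $1<p_1,p_2,p<\infty$. These are due to Lacey and Thiele \cite{LT} and to Lacey \cite{L}. The idea of comparing the weighted kernel with the unweighted one is Stein's \cite{S}.

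\begin{proof}[Proof of Theorem \ref{thmD}]
Note that $w_0w_1w_2=1$, $\sum_j\Gamma_j=0$ and $\theta_0+\theta_1+\theta_2=1$. Let $L_0=x$, $L_1=x-y$ and $L_2=x+y$.

\smallskip
\emph{Sufficiency.} Put $F=fw_1$, $G=gw_2$, and
$$
\omega(x,y)=\frac1{w_0(x)w_1(x-y)w_2(x+y)},\qquad\varrho(x,y)=\min_{a\in Z}|(x-a,y)|.
$$
If $|y|\leqslant\varrho/4$, then $|x-a|\geqslant3\varrho/4$ for all $a\in Z$, and hence $|\omega-1|\lesssim|y|/\varrho$. It follows that $|\omega-1|/|y|\lesssim(1+\omega)/\varrho$ almost everywhere. For either operator $T$ we obtain
$$
w_1w_2|T(f,g)|(x)\leqslant|T(F,G)(x)|+C\int_\R\frac{1+\omega}{\varrho}\,|F(x-y)G(x+y)|\,dy.
$$
The unweighted bound handles the first term. By duality it remains to prove \eqref{main} for $W=\omega/\varrho$, since $1/\varrho$ is the special case in which all the $\gamma_j$ vanish. Theorem \ref{thmA} applies, because
$$
\varrho\approx(1+x^2+y^2)^{(1-\#Z)/2}\prod_{a\in Z}|(x-a,y)|.
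$$

Both $D_0$ and $D_\infty$ vanish at $\R^2$. On the line $\{L_j=a\}$ we have $D_0=1/p_j'-\gamma_j(a)$, and on all other lines $D_0=1$. At a point $(x,y)\notin Z\times\{0\}$,
$$
D_0=1-\gamma_0(x)-\gamma_1(x-y)-\gamma_2(x+y),
$$
while $D_0=0$ at the points of $Z\times\{0\}$. Next, $D_\infty=1/p_j'-\Gamma_j$ on the line $\ker L_j$, and $D_\infty=1-\Gamma_j$ at its nonzero points. It vanishes at the origin, and it is positive on all remaining points and lines.

By \eqref{cond1} and \eqref{cond2}, both functions are non-negative, and they are positive on lines. So (b) concerns only a point and the whole plane, and for such a pair the sum equals $1$.

\smallskip
\emph{Necessity.} Let $f_1,f_2\geqslant0$ be supported in disjoint bounded open intervals $I_1,I_2$. Where $f_1(x-y)f_2(x+y)\neq0$, the variable $y$ has a fixed sign and $|y|\leqslant\diam(I_1\cup I_2)$. For either operator, \eqref{wbh} thus implies that for all $f_0\geqslant0$,
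\begin{equation}\label{single}
\iint\prod_{j=0}^2f_j\circ L_j\,dx\,dy\lesssim\diam(I_1\cup I_2)\prod_{j=0}^2\|f_jw_j\|_{p_j}.
\end{equation}
By density and Fatou's lemma, this holds without smoothness assumptions.

Condition \eqref{cond2} is trivial for $h=0$. For $h\neq0$ put $(a_1,a_0,a_2)=(a-h,a,a+h)$, and let $f_j$ be the indicator of $(a_j+\varepsilon,a_j+2\varepsilon)$. Then \eqref{single} gives $\varepsilon^2\lesssim\varepsilon^{1+\sum_j\gamma_j(a_j)}$ as $\varepsilon\to0$, which proves \eqref{cond2}.

Now fix $j$, and choose a progression $(c_1,c_0,c_2)$ with difference $10$ and with $c_j=0$. Let $R$ be large and let $f_j$ be supported in $(-R,R)$. For $i\neq j$, let $f_i$ be the indicator of $(c_iR-4R,c_iR+4R)$, an interval on which $w_i\approx R^{\Gamma_i}$. The region $|y-10R|<R$ contributes $2R\int f_j$ to the left side of \eqref{single}. By duality,
$$
\|w_j^{-1}\|_{L^{p_j'}(-R,R)}\lesssim R^{1/p_j'-\Gamma_j}.
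$$
Finiteness of the left side gives $\gamma_j(a)<1/p_j'$. If $\Gamma_j>1/p_j'$, the right side tends to zero as $R\to\infty$. If $\Gamma_j=1/p_j'$, the right side is constant and the left side tends to infinity. Both are impossible, so \eqref{cond1} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Here $p_0=p_1=p_2=3$. Take distinct points $a_0,a_1,a_2$ and $0<t\leqslant\frac12$. Put $\gamma_j(a_j)=t$, and $\gamma_j(a_i)=-t/2$ for $i\neq j$. Condition \eqref{cond1} holds. The sum in \eqref{cond2} is at most $2t$ unless $(a-h,a,a+h)=(a_1,a_0,a_2)$, in which case it equals $3t$. So \eqref{wbh} holds if and only if
$$
t\leqslant\tfrac13\qquad\text{or}\qquad a_1+a_2\neq2a_0.
$$

For $t=\frac12$, the inequality therefore holds when $(a_1,a_0,a_2)=(-1,0,2)$ and fails when $(a_1,a_0,a_2)=(-1,0,1)$. Up to factors bounded above and below, these two pairs of weights differ by a piecewise linear bi-Lipschitz change of variable. Such a map sends intervals to intervals and distorts measure boundedly, so it preserves the conditions displayed in the corollary. For the last assertion, take $t=\frac13$ and the points $(-1,0,1)$.
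\end{proof}

We close with a familiar example that shows how (b) acts at a corner of the admissible region. Let $H=\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$, $L_j\xi=\xi_j$, $p_j=2$, and $W=\prod_j(1+\xi_j^2)^{-s_j/2}$. Write $S=s_1+s_2+s_3$. The function $D_0$ is positive except at $H$. Condition (a) for $D_\infty$ says that $S\geqslant\frac12$ and $S\geqslant\max_js_j$. The only pairs that can violate (b) are $\ker L_j\subsetneq H$, for which the sum is $\frac12$. So equality is allowed in either condition, but not in both. This is the classical law for the product $H^{s_1}(\R)\cdot H^{s_2}(\R)\subseteq H^{-s_3}(\R)$ of Sobolev spaces.

\end{document}
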